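\documentclass[10pt]{amsart}
\usepackage[a4paper,marginratio=1:1]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bdry}{\partial}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\title[The critical regularity for uniqueness of harmonic maps]{The critical regularity for uniqueness of proper harmonic maps between asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Li--Tam and Akutagawa--Matsumoto, the Dirichlet problem at infinity for harmonic maps with nondegenerate data has only one solution that is $C^1$ up to the boundary. We prove that, for domains of dimension at least three, it always has a continuum of solutions that are Lipschitz up to the boundary. We also prove uniqueness among merely continuous solutions under a growth condition, whose exponent is optimal for immersed data.
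\end{abstract}

\maketitle

\section*{Introduction}

A proper harmonic map need not be determined by its values at infinity. Li and Tam~\cite{LiTam2,LiTam3} proved for hyperbolic spaces that it is so determined if it is $C^1$ up to the boundary and the boundary map is nondegenerate. Akutagawa and Matsumoto~\cite{AM} extended this to asymptotically hyperbolic manifolds, and suggested that $C^1$ is the critical regularity for uniqueness. We show that this is the case whenever the domain has dimension at least three.

Let $\overline{M}$ be a compact connected manifold with boundary, with interior $M$ and boundary defining function $r$. A smooth metric $g$ on $M$ is \emph{asymptotically hyperbolic} (AH) if $\overline{g}=r^2g$ extends to a $C^2$ metric on $\overline{M}$ with $\abs{dr}_{\overline{g}}=1$ along $\bdry M$. Let $(M,g)$ and $(N,h)$ be AH manifolds of dimensions $m+1\ge2$ and $n+1\ge 2$. We denote by $\rho$ a defining function of $\bdry N$ and put $\overline{h}=\rho^2h$. Two continuous maps $\overline{M}\to\overline{N}$ are in the same \emph{relative homotopy class} if they are joined by a homotopy that is stationary on $\bdry M$. Our standing assumption is the following.

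\begin{itemize}
\item[(H)] The metric $h$ has nonpositive sectional curvature, and $u_0\in C^1(\overline{M},\overline{N})$ is a harmonic map such that $\rho\circ u_0$ is comparable to $r$ and $f=u_0|_{\bdry M}$ has nowhere vanishing differential.
\end{itemize}

When $g$ is asymptotically Einstein, every relative homotopy class of extensions of such an $f$ contains exactly one $C^1$ harmonic map, and this map satisfies (H) \cite[Theorem 0.1 and Lemma 1.3]{AM}. Our main theorem is as follows.

\begin{thm}\label{thm:main}
Assume {\rm(H)}, that $m\ge2$, and that $\overline{g}$ is smooth up to the boundary. Then the relative homotopy class of $u_0$ contains a continuum of proper harmonic maps that are Lipschitz from $(\overline{M},\overline{g})$ to $(\overline{N},\overline{h})$.
\end{thm}

For example, there are harmonic self-maps of the Poincar\'e ball $B^3$, other than the identity, that are Lipschitz on the closed ball and fix every point of $S^2$. By the uniqueness theorem they are not $C^1$. Thus the boundary regularity theory of Li and Tam cannot start from the Lipschitz class either, even for analytic data.

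Our second theorem shows that any additional solution must go to infinity very fast.

\begin{thm}\label{thm:unique}
Assume {\rm(H)}, with $m\ge1$, and suppose that $df$ has rank at least $\kappa\ge1$ everywhere. Let $u\in C^0(\overline{M},\overline{N})\cap C^\infty(M,N)$ be a harmonic map in the relative homotopy class of $u_0$. If
\begin{equation}\label{eq:growth}
\log(1/\rho\circ u)=O(r^{-\beta})\qquad\text{for some $\beta<\kappa$},
\end{equation}
then $u=u_0$. In particular, $u=u_0$ if $u$ has bounded energy density.
\end{thm}

We do not know whether Theorem~\ref{thm:main} holds for $m=1$. The proof uses interlaced disjoint graphs, for which a surface has no room.

The first examples of nonuniqueness are due to Li and Tam~\cite{LiTam2} for $m=1$ and to Economakis~\cite{Economakis} in general; see also Donnelly~\cite{Donnelly} for other rank one spaces. They come from an ordinary differential equation. In the upper half-space they have the form $(x,r)\mapsto(x,\psi(r))$, with $\psi(r)=c^{-1}\sinh cr$ when $m=1$, and their H\"older exponent on the closed ball is at most $1/2$. They satisfy the estimate in \eqref{eq:growth} with $\beta=\kappa=m$, so the range of $\beta$ cannot be enlarged in that case.

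Later work has mostly concerned quasi-isometries. Markovic~\cite{Markovic}, Lemm and Markovic~\cite{LM}, and Benoist and Hulin~\cite{BH} proved the Schoen conjecture and its generalizations, and To\v{s}i\'c~\cite{Tosic} and Riestenberg and Smillie~\cite{RiestenbergSmillie} weakened the hypotheses further. The uniqueness statements in this theory, beginning with Li and Wang~\cite{LiWang}, compare maps that are at bounded distance from each other.

The proof of Theorem~\ref{thm:main} uses no symmetry. A geodesic composed with a harmonic function $w$ is a harmonic map. If the endpoints of the geodesic are very close, then the composite has small Euclidean gradient even when $\abs{\nabla w}$ is huge. We assemble an approximate solution from such maps along a tree that converges to a Cantor set in $\bdry M$. At first $w$ is allowed to have sources, which we then push to infinity by Runge approximation, in the quantitative form obtained by duality as in R\"uland and Salo~\cite{RulandSalo}. Each push increases $\abs{\nabla w}$ enormously, so we must first pass to much shorter geodesics near the sources. The main new ingredient, Proposition~\ref{prop:screen}, makes this possible. It provides a potential that is larger on its sources than away from them by a factor $\delta^{-k/4}$, with $k$ arbitrary, while the sources can be reached by chains of $C\log(1/\delta)$ balls with $C$ \emph{independent of $k$}. The approximate solution is finally corrected by exhaustion, as in~\cite{LiTam3,AM}.

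The proof of Theorem~\ref{thm:unique} is a weighted version of the analysis at a maximum point of the distance, which was introduced in~\cite{Markovic,BH}.

\section{Screened potentials}\label{sec:potentials}

In this section and the next, the hypotheses of Theorem~\ref{thm:main} are in force. We put $d=m+1\ge3$ and write $\Delta$ for the nonpositive Laplacian of $g$. A function or map is called \emph{regular} if it is locally $W^{2,p}$ for all $p<\infty$.

Choose coordinates $(x,r)$ at a point of $\bdry M$ such that, at the origin, $\overline{g}$ is Euclidean and $df(e_1)\ne0$. After a dilation we may assume that the chart contains $\{\abs{x}\le10,\ r\le10\}$ and that $\overline{g}$ is as $C^1$-close to the Euclidean metric as we wish. We may also assume that $f$ is bi-Lipschitz along the lines parallel to $e_1$, and that $u_0$ maps the chart into a small neighborhood of $f(0)$.

Let $\lambda=e^{-4}$. For a finite or infinite word $a=a_1a_2\cdots$ in the letters $\pm$, let $\abs{a}$ be its length and $x_a=2\sum_i a_i\lambda^ie_1$. A finite word defines the \emph{chamber}
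\begin{equation*}
\mathcal{C}_a=\{\abs{x-x_a}<\lambda^{\abs{a}},\ \lambda^{\abs{a}+1}\le r\le\lambda^{\abs{a}}\}
\end{equation*}
of \emph{generation} $\abs{a}$. Its bottom face contains the top faces of $\mathcal{C}_{a+}$ and $\mathcal{C}_{a-}$, and there are no other intersections between chambers. Let $\W$ be the interior of their union.

Fix a smooth $\phi\colon[0,1]\to[\lambda,1]$ equal to $1$ near $0$ and to $\lambda$ near $1$, and define coordinates $(\hat x,\hat r)$ on $\mathcal{C}_a$ by
\begin{equation*}
r=\lambda^{\abs{a}+\hat r},\qquad x=x_a+\lambda^{\abs{a}}\phi(\hat r)\hat x.
\end{equation*}
The transition maps are translations by integer vectors, so $\W$ becomes a flat manifold. In Sections~\ref{sec:potentials} and~\ref{sec:approximate}, distances, balls, dyadic cubes and polynomials in $\W$ refer to this structure. \emph{Vertical} means parallel to the $\hat r$-axis, and $t=\min(\hat r,1-\hat r)$ is the distance to the faces. All constructions take place in a fixed set at positive flat distance from $\bdry\W$.

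In the flat coordinates, $g$ is uniformly positive and has uniformly bounded derivatives of each order. The $g$-normal direction to the faces is within $1/10$ of the vertical. Since $M$ has bounded geometry and a spectral gap~\cite{Mazzeo}, its Green function satisfies
\begin{equation}\label{eq:Green}
G(z,z')\ge c\abs{z-z'}^{2-d},\qquad\abs{\nabla^iG(z,z')}\le C(i)\abs{z-z'}^{2-d-i}\quad(i\ge0)
\end{equation}
near the diagonal. Moreover, as $s\to0$, the function $s^{d-2}G(q+sz,q+sz')$ converges smoothly off the diagonal, uniformly in $q$, to the Newtonian kernel of the constant metric $g(q)$. We identify functions with measures by means of $dV_g$, so that $-\Delta G\mu=\mu$.

A large integer $k$ will be fixed in Section~\ref{sec:approximate}. \emph{Constants $c$, $C$, $C_1$, $C_2$ are independent of $k$}, while $c_k$ and $C_k$ may depend on it. We start with two ways of moving sources.

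\begin{lem}\label{lem:Runge}
Let $B_0,\dots,B_J$ be small balls with $B_{i-1}\subset4B_i$. Let $F$ be supported in $B_0$ with $\abs{F}\le D$, where $D\ge C$. Then there is a regular function $w$, supported in $\bigcup_{i\ge1}7B_i$, such that $\Delta w=-F+F'+E$, where $F'$ is supported in $B_J$ and
\begin{equation*}
\abs{E}\le J/D,\qquad\abs{F'}+\abs{w}+\abs{\nabla w}\le D^{C^J}.
\end{equation*}
\end{lem}

\begin{proof}
Let $\varphi$ be harmonic and integrable in $6B$. The three-ball inequality (see~\cite{ARRV}) and the mean value inequality give
$\norm{\varphi}_{L^1(4B)}\le C\norm{\varphi}_{L^1(B)}^\alpha\norm{\varphi}_{L^1(6B)}^{1-\alpha}$, with $C$ and $\alpha\in(0,1)$ independent of $B$. Hence, for small $\sigma$,
\begin{equation*}
\norm{\varphi}_{L^1(4B)}\le\sigma^{-C}\norm{\varphi}_{L^1(B)}+\sigma\norm{\varphi}_{L^1(6B)}.
\end{equation*}
Suppose that $F$ is supported in $4B$. The Hahn--Banach theorem gives $F'$ on $B$ and $E$ on $6B$, with $\abs{F'}\le\sigma^{-C}\sup\abs{F}$ and $\abs{E}\le\sigma\sup\abs{F}$, such that $F-F'-E$ annihilates every such $\varphi$. Then $G(F-F'-E)$ vanishes outside $6B$.

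Apply this successively with $B=B_1,\dots,B_J$. When the current source is bounded by $D_i\ge D$, take $\sigma=(DD_i)^{-1}$. The error is then at most $1/D$, and the next source is bounded by $D_{i+1}=D_i^{2C+1}$.
\end{proof}

\begin{lem}\label{lem:moments}
Let $B$ be a small ball of radius $s$, and let $Z_\pm\subset B$ be disjoint finite sets, both $c_ks$-dense in $B$. For every signed measure $F$ on $20B$ there is a measure $\mu$ on $Z_+\cup Z_-$, with $\pm\mu\ge0$ on $Z_\pm$ and $\norm{\mu}\le C_k\norm{F}$, such that
\begin{equation*}
\abs{\nabla^iG(\mu-F)}\le C_k\norm{F}s^{k+1}\varrho^{1-d-k-i}\qquad(i=0,1)
\end{equation*}
at small distances $\varrho\ge40s$ from the center.
\end{lem}

\begin{proof}
Give the polynomials of degree at most $k$ the supremum norm on $B$. If $c_k$ is small, a polynomial of norm one is either $\ge1/2$ at a point of $Z_+$ or $\le-1/2$ at a point of $Z_-$. Write $[z]$ for the unit mass at $z$. By separation, the convex hull of the functionals $\pm[z]$, $z\in Z_\pm$, contains the ball of radius $1/2$ in the dual space. As a functional, $F$ has norm at most $C_k\norm{F}$. We can therefore choose $\mu$ with the same moments as $F$ up to degree $k$. The estimate follows from Taylor's formula and \eqref{eq:Green}.
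\end{proof}

Let $R>0$ be small. An \emph{$R$-skeleton} is a family of compact connected sets, called \emph{pieces}, with the following properties.
\begin{itemize}
\item Each piece $P$ lies in one chamber, and $P^\circ=P\cap\{t\ge R\}$ is connected. The rest of $P$ consists of vertical segments of length $R$, its \emph{stubs}, which end on the faces at its \emph{terminals}.
\item Let $U_P$ be the open $R$-neighborhood of $P$ in its chamber. The sets $U_P$ in one chamber are disjoint, and $U_P$ meets the faces in disjoint discs $D_q$ of radius $R$ about the terminals $q$.
\item Every terminal is shared by two pieces in adjacent chambers, of which the lower is a \emph{successor} of the upper. A piece has at most one predecessor. It has either one successor, through a terminal of \emph{type} $0$, or two, through terminals of types $+$ and $-$.
\end{itemize}

Let $\delta>0$ be small, depending on $k$, and suppose that
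\begin{equation}\label{eq:Rdelta}
R^{-d}\le\log(1/\delta).
\end{equation}
We shall surround every piece by a graph whose mesh decreases outward to the scale $\delta$. On $U_P$ put
\begin{equation*}
\omega(z)=\max\bigl\{\min(R/4,t(z')/2)-\abs{z-z'}\ :\ z'\in P,\ t(z')\ge8\delta\bigr\},\qquad\hat\omega=\max(\omega,\delta).
\end{equation*}
The function $\omega$ is $1$-Lipschitz and increases at unit speed along the segment from $z$ to a maximizing $z'$. In particular, $U_P\cap\{\omega\ge\delta\}$ is connected. If $\omega(z)\ge0$, then $t(z)\ge t(z')/2+\omega(z)\ge\max(4\delta,2\omega(z))$, and
\begin{equation}\label{eq:cone}
\abs{p-q}\le4\abs{p-z}\qquad\text{for every terminal $q$ and every $p\in D_q$}.
\end{equation}
This is clear if $t(z')\ge R$. Otherwise $z'$ is on a stub with terminal $q'$, and we use $\abs{z-q'}\le3t(z)$ and $\abs{p-q}\le\abs{p-q'}$.

For small constants $\varepsilon$, independent of $k$, and $\theta=\theta(k)$, define
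\begin{equation*}
\ell=\varepsilon\max(\omega-5\delta,\theta\delta),
\end{equation*}
extended by its minimum value outside the sets $U_P$. By a \emph{cube} we mean a maximal dyadic cube $Q$ whose side is at most $\min_Q\ell$. As $\ell$ is $\varepsilon$-Lipschitz, the side exceeds $\ell/3$ on $Q$. Hence two cubes that touch have sides in ratio at most $2$ and share a vertex.

Let $\Gamma_P$ be the union of the edges of the cubes meeting $U_P\cap\{\omega\ge\delta\}$, together with one \emph{leg} for each terminal $q$. The leg is the vertical segment of length $8\delta$ starting from a vertex of a cube on the face nearest to $q$; we take the same vertex for both pieces at $q$. Then $\Gamma_P$ is connected. With $\mathbf{e}=(1,\dots,1)$, put
\begin{equation*}
\Gamma_P^s=\{z+s\ell(z)\mathbf{e}:z\in\Gamma_P\}.
\end{equation*}
Since $\ell$ is constant near the legs, they remain vertical. We prolong or shorten them so that they end on the faces. The next lemma is where $d\ge3$ is essential.

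\begin{lem}\label{lem:separation}
There is $s_0>0$, independent of $k$, such that for $s,s'\in[0,s_0]$ every $z\in\Gamma^s_P$ satisfies $\dist(z,\Gamma_P^{s'})\ge c\abs{s-s'}\ell(z)$.
\end{lem}

\begin{proof}
Let $z,z'\in\Gamma_P$, and let $X$ be the distance between $z+s\ell(z)\mathbf{e}$ and $z'+s'\ell(z')\mathbf{e}$. If $\abs{z-z'}\ge\ell(z)$, then $X\ge\ell(z)/2$. Otherwise each of $z$, $z'$ has $d-1$ coordinates in $\ell_0\mathbb{Z}$, for a power of two $\ell_0\ge\ell(z)/8$. Since $2(d-1)>d$, there is an index $i$ with $z_i-z_i'\in\ell_0\mathbb{Z}$. If $z_i\ne z_i'$, then $X\ge\ell_0-3s_0\ell(z)$. If $z_i=z'_i$, then $\abs{s\ell(z)-s'\ell(z')}\le X$. In this case $\abs{z-z'}\le(1+\sqrt d)X$, and so $\abs{s-s'}\ell(z)\le2X$.
\end{proof}

We now select some of these graphs, call them \emph{wires}, and give each a sign. The \emph{main wires} of $P$ are $P^+=\Gamma_P^0$, which is positive, and $P^-=\Gamma_P^{s_0}$, which is negative. In $P^\pm$ we keep only the legs at terminals of type $0$ or $\pm$.

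Further wires involve a small constant $\eta=\eta(k)$. Let $P_0,\dots,P_I$, with $I\ge1$, be consecutive pieces joined through terminals of type $0$ or $+$. A \emph{companion} of $P_0^+,\dots,P_I^+$ is the union of the graphs $\Gamma^\eta_{P_i}$, with only the legs at these $I$ terminals, and of the segment
\begin{equation*}
\{z_0+s\ell(z_0)\mathbf{e}:\eta\le s\le s_0\}
\end{equation*}
over a vertex $z_0$ of one of the cubes used for $\Gamma_{P_I}$. It is a \emph{negative} wire, which starts in $P_0$ and ends in $P_I$, where it is attached to $P_I^-$. Companions of negative main wires are defined by exchanging the signs and replacing $s$ by $s_0-s$.

We allow any system of companions satisfying two conditions: each main wire has at most one companion, and if a companion of $P^\pm$ ends in $P$, then $P^\mp$ has none. By Lemma~\ref{lem:separation}, wires of opposite signs are then at least $c\eta\ell$ apart. The \emph{sleeve} and the \emph{inner sleeve} of $P^\pm$ are the subsets of its chamber given by
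\begin{equation*}
\mathcal{S}=\{\dist(\cdot,P^\pm)<4d\eta\ell\},\qquad\mathcal{S}'=\{\dist(\cdot,P^\pm)\le3d\eta\ell\}.
\end{equation*}
Finally, let $\Sigma$ be the part of the union of all wires where $t\ge\delta^2$.

\begin{prop}\label{prop:screen}
There is a constant $C_1$ with the following property. For every large $k$ one can choose $\theta$ and $\eta$ so that the following holds whenever $\delta$ is sufficiently small and satisfies \eqref{eq:Rdelta}. Let $F$ be supported within distance $R/8$ of $\bigcup P^\circ$, with $\abs{F}\le1$. Then there is a regular function $V$, supported within distance $R/2$ of the skeleton, such that:
\begin{enumerate}
\item[(i)] $\Delta V=-F+F'+E$, where $F'$ is supported within $2\delta^3$ of $\Sigma$, $\abs{E}\le\delta^{k/2-3}$, and $\abs{V}+\abs{\nabla V}+\abs{F'}\le\delta^{-C_1}$.
\item[(ii)] $\pm V\ge1$ within distance $2\delta^2$ of every wire of sign $\pm$.
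\item[(iii)] If $P^\pm$ has a companion that does not end in $P$, then $\pm V\ge1$ on $\mathcal{S}\setminus\mathcal{S}'$. If the companion starts in $P$, the same holds where $\mathcal{S}$ meets the top face.
\item[(iv)] If $q$ has type $\pm$, then $\pm V\ge-\delta^{k/2-3}$ on $D_q$, except in the inner sleeve when a companion crosses $D_q$.
\item[(v)] Suppose that $P$ has a single successor $P'$ and that neither has companions. Let $z\in P^\pm$, and let $z_*$ be the point with $t=\delta$ on the top leg of $P'^{\pm}$. Then there is a chain as in Lemma~\ref{lem:Runge} from $B_0=B(z,3\delta^3)$ to $B_J=B(z_*,\delta^3)$ with $J\le C_1\log(1/\delta)$. The balls $8B_i$ lie within $2\delta$ of the chamber of $P$, and $\pm V\ge1$ on them.
\end{enumerate}
\end{prop}

\begin{proof}
We first construct a singular function $V=V_1+V_2+V_3+V_4$ with $-\Delta V=F+\mu-E$. Here $\mu$ will be a measure on $\Sigma$ that has on each wire the sign of that wire; we call such a measure \emph{admissible}. All cutoff functions have the derivative bounds natural to their scale.

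\emph{Step 1: charging the wires.}
Cover the wires, with bounded overlap, by arcs $\gamma$ of length comparable to $\ell$: take the images of the edges, and subdivide the legs and the attaching segments. Let $\sigma_\gamma$ be arc length on $\gamma\cap\Sigma$. Let $\chi_\gamma$ be a cutoff equal to $1$ within distance $\ell$ of $\gamma$ and to $0$ beyond $2\ell$. Put
\begin{equation*}
V_1=\sum_\gamma\pm\,\iota_\gamma(\ell/\hat\omega)^2\ell^{d-3}\chi_\gamma\,G\sigma_\gamma.
\end{equation*}
Here $\ell$ and $\hat\omega$ are evaluated at a point of $\gamma$, and the sign is that of the wire. The weight $\iota_\gamma$ is $1$ on main wires and $c\eta^{d-2}$ on companions. With this choice the companions contribute at most $1$ in absolute value at distance $\ge\eta\ell$ from them. By \eqref{eq:Green},
\begin{equation*}
-\Delta V_1=F+\mu_0+H_0,\qquad\abs{H_0}\le C\hat\omega^{-2},
\end{equation*}
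with $\mu_0$ admissible. The remainder $H_0$ is supported in the union of $\{\omega\ge0\}$ and the $\delta$-neighborhood of the legs.

\emph{Step 2: moving the remainder outward.}
Call a cube \emph{inner} if it meets $\{\omega\ge3\delta\}$. Suppose that $\abs{H_i}\le A_i\hat\omega^{-2}$. For an inner cube $Q$ let $m_Q=\int_QH_i$, and let $z_Q$ be the image of a vertex of $Q$ on the main wire whose sign is that of $m_Q$. Let $\chi_Q$ cut off between the distances $\omega(z_Q)/4$ and $\omega(z_Q)/2$ from $z_Q$, and put
\begin{equation*}
\psi_Q=\chi_Q\,G(m_Q[z_Q]-1_QH_i).
\end{equation*}
The measure in parentheses has total mass zero, and its support has diameter at most $C\varepsilon\omega$. Therefore
\begin{equation*}
-\Delta\psi_Q=m_Q[z_Q]-1_QH_i+H_Q,\qquad\abs{H_Q}\le C\varepsilon A_i\,\omega^{-2-d}\operatorname{vol}(Q).
\end{equation*}
Thus $H_{i+1}=\sum_QH_Q$ is supported in $\{\omega\ge\delta\}$ and is bounded by $C\varepsilon A_i\hat\omega^{-2}$, with $C$ independent of $\varepsilon$. We fix $\varepsilon$ so that we may take $A_{i+1}=A_i/2$.

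Let $V_2$ be the sum of the $\psi_Q$ over all $i$ and $Q$. Then $-\Delta(V_1+V_2)-F$ is the sum of an admissible measure and a function $H$, which collects the parts of the $H_i$ outside the inner cubes. We have $\abs{H}\le C\delta^{-2}$, and $H$ is supported within $10\delta$ of $\{\omega=3\delta\}$.

Let $0<\sigma\le1$. At a point $z$ at distance at least $\sigma\ell(z)$ from the main wires of sign $\mp$,
\begin{equation}\label{eq:V2}
\pm V_2(z)\ge-C\sigma^{2-d}.
\end{equation}
To see this, discard the point charges of sign $\pm$ and compare the other terms with $\hat\omega^{-2}\int_{B(z,C\hat\omega)}\abs{z-z'}^{2-d}dz'\le C$.

\emph{Step 3: screening.}
Choose a maximal $\delta$-separated set $\{z_\nu\}$ in $\{\omega=3\delta\}$, and split $H=\sum H^\nu$ with $H^\nu$ supported in $B(z_\nu,11\delta)$. The images of the vertices on either main wire are $\theta\delta$-dense in $\{\delta\le\omega\le5\delta\}$. For small $\theta$, Lemma~\ref{lem:moments} applied to $B(z_\nu,\delta)$ and $H^\nu$ therefore gives admissible measures $\mu^\nu$. Let $V_3$ be the sum of the functions $G(\mu^\nu-H^\nu)$, each cut off between the distances $\delta^{1/2}$ and $2\delta^{1/2}$ from $z_\nu$.

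Adding $V_3$ replaces $H$ by an admissible measure, up to a cutoff error of size $C_k\delta^{k/2-2}$. Summing the bounds $C_k(\delta/\abs{z-z_\nu})^{d+k-1}$, we get
\begin{equation}\label{eq:V3}
\abs{V_3(z)}\le C_k(\delta/\varrho)^{k-1}\qquad\text{if $\varrho=\dist(z,\{z_\nu\})\ge2\delta$}.
\end{equation}

\emph{Step 4: the terminals.}
Let $q$ have type $\pm$, and let $\mathbf{n}$ be a flat unit vector that is $g(q)$-normal to the face. Choose $i$ so that $k'=d-2+2i\in\{k-2,k-1\}$, and fix $\alpha_0<\dots<\alpha_i$ in $[7,8]$. Let $\beta_0,\dots,\beta_i$ be $(-1)^i$ times the coefficients of the divided difference at the nodes $\alpha_j^2$. The measure
\begin{equation*}
\mu_q=\delta^{d-2}\sum_j\beta_j\bigl([q+\alpha_j\delta\mathbf{n}]+[q-\alpha_j\delta\mathbf{n}]\bigr)
\end{equation*}
annihilates the polynomials of degree less than $2i$. Hence $G\mu_q$ decays like $(\delta/\abs{z-q})^{k'}$, with the corresponding gradient bound. We claim that
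\begin{equation}\label{eq:carrier}
G\mu_q(p)\ge c_k\Bigl(\frac{\delta}{\delta+\abs{p-q}}\Bigr)^{k'}\qquad\text{for $p\in D_q$ with $\abs{p-q}\le2\delta^{1/2}$}.
\end{equation}
If $G$ is replaced by the Newtonian kernel of $g(q)$, the left side becomes a positive multiple of $(-1)^i$ times the divided difference of
\begin{equation*}
s\longmapsto\bigl(\delta^{-2}\abs{p-q}^2_{g(q)}+s\abs{\mathbf{n}}^2_{g(q)}\bigr)^{(2-d)/2}.
\end{equation*}
The bound then follows from the mean value theorem for divided differences. By the convergence stated after \eqref{eq:Green}, and Taylor's formula of order $2i$ when $\abs{p-q}\ge20\delta$, passing to $G$ causes a relative error that tends to zero with $\delta$. This proves \eqref{eq:carrier}.

The poles of $\mu_q$ lie in $\{2\delta\le\omega\le4\delta\}$. By Lemma~\ref{lem:moments} we replace each of them by an admissible measure in the ball of radius $\theta'\delta$ about it. If $\theta'=\theta'(k)$ is small, both the decay and \eqref{eq:carrier} persist. We now fix $\theta$, much smaller than $\theta'$, so that the lemma applies.

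Let $V_4$ be the sum over $q$ of the resulting potentials, cut off as in Step~3 and multiplied by $\Lambda$, a large constant depending on $k$. For terminals of type $-$ we start from $-\mu_q$. The cutoff error is again at most $C_k\delta^{k/2-2}$. By \eqref{eq:cone}, \eqref{eq:V3} and \eqref{eq:carrier}, we can choose $\Lambda$ so that
\begin{equation}\label{eq:disc}
\pm(V_3+V_4)\ge1\ \text{ on $D_q\cap B(q,\delta)$},\qquad\pm(V_3+V_4)\ge-\delta^{k/2-3}\ \text{ on $D_q$}.
\end{equation}
Moreover, $\abs{V_3+V_4}\le1$ where $\omega\ge C_k\delta$, and $V_3+V_4$ satisfies \eqref{eq:V2} with $C_k$ in place of $C$. None of the constants so far depends on $\eta$.

\emph{Step 5: the signs.}
We treat positive wires; negative ones are symmetric. By \eqref{eq:Green}, $\ell^{d-3}G\sigma_\gamma$ grows at least logarithmically near $\gamma\cap\Sigma$. Hence, within distance $c\ell$ of $P^+$,
\begin{equation}\label{eq:lower}
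V\ge c\Bigl(\frac{\ell}{\hat\omega}\Bigr)^2\log\frac{\ell}{\dist(\cdot,P^+)+\delta^2}-C-C_k1_{\{\omega\le C_k\delta\}}-V_*,
\end{equation}
where $-V_*\le0$ is the contribution of the negative companions to $V_1$. Since $\ell/\hat\omega\ge c_k$, we can fix $\eta$ so that $V\ge2-V_*$ in the sleeves. This gives (iii), because $V_*\le1$ on the sets named there.

On the disc of a terminal of type $+$ we have $V_2=0$ and $V_1\ge-V_*$, and $V_*$ vanishes outside $B(q,\delta)$. So (iv) follows from \eqref{eq:disc}.

Within $2\delta^2$ of any positive wire, main or not, the wire itself contributes at least $c_k\log(1/\delta)$ to $V$. The other contributions add up to at least $-C_k$, by Lemma~\ref{lem:separation} and \eqref{eq:V2}. This gives (ii).

To remove the singularities, let $\chi$ be a cutoff equal to $1$ within $\delta^3$ of $\Sigma$ and to $0$ beyond $2\delta^3$. Replace $V$ by $(1-\chi)V\pm\chi$ near the wires of sign $\pm$. This preserves the inequality $\pm V\ge1$ there. At distance at least $\delta^3$ from $\Sigma$, all the sums above and their gradients are bounded by $C_k\delta^{-C}$. Since we may assume $C_k\le1/\delta$, we obtain (i).

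\emph{Step 6: the chains.}
In the situation of (v), $V_*=0$ on the relevant set. Call an arc of $P^+$ \emph{coarse} if $\omega>2C_k\delta$ on it, where $C_k\ge10$ is the constant in \eqref{eq:lower}, and \emph{fine} otherwise. On a coarse arc $\ell/\hat\omega\ge\varepsilon/2$, so \eqref{eq:lower} gives $V\ge1$ within distance $c\ell$, with $c$ independent of $k$. On a fine arc, and on the top leg of $P'^+$, the same holds within distance $c_k\delta$.

Starting from a cube next to $z$, follow the segment along which $\omega$ increases to the piece $P$. Continue along a stub, if necessary, to $P^\circ$, then through $P^\circ$, and then along the bottom stub. The set $P^\circ$ meets at most $CR^{-d}$ cubes. Along each of the other three portions, $\omega$ varies linearly up to a bounded factor. By \eqref{eq:Rdelta}, the cubes met on the way give a path in the wire from $z$ to $z_*$ with at most $C\log(1/\delta)$ coarse arcs and $C_k$ fine arcs.

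A coarse arc requires $C$ balls of the chain, and a fine arc requires $C_k$. Changing the radius by factors of two at both ends requires $C\log(1/\delta)$ more. For small $\delta$ the total is at most $C_1\log(1/\delta)$.
\end{proof}

\section{Approximate solution}\label{sec:approximate}

Choose coordinates $(y,\rho)$ on a half-ball about $f(0)$ in which $\overline{h}=d\rho^2+\hat h(y)+O(\rho)$. For a finite word $b$, we write $b\pm^i$ for $b$ followed by $i$ letters $\pm$, and put $\xi_b^\pm=f(x_{b\pm^\infty})$. Let $\rho_b$ be half the length of $\xi_b^+-\xi_b^-$ with respect to $\hat h(\xi_b^+)$. It is comparable to $\lambda^{\abs{b}}$. Define numbers $s_b$ by $s_\emptyset=0$ and $s_{b\pm}=s_b\pm\log(\rho_b/\rho_{b\pm})$, and put
\begin{gather*}
\gamma_b(s)=\Bigl(\frac{\xi_b^++\xi_b^-}{2}+\frac{\xi_b^+-\xi_b^-}{2}\tanh(s-s_b),\ \frac{\rho_b}{\cosh(s-s_b)}\Bigr),\\
\gamma_b^\pm(s)=\bigl(\xi_b^\pm,\ 2\rho_be^{\mp(s-s_b)}\bigr).
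\end{gather*}
These curves are unit speed geodesics of the hyperbolic metric $h_b=\rho^{-2}(d\rho^2+\hat h(\xi_b^+))$. By the choice of $s_b$,
\begin{equation}\label{eq:sync}
\gamma^\pm_{b\pm^i}=\gamma_b^\pm,\qquad s_{b\pm^i}=s_b\pm4i+O(1).
\end{equation}

Let $K_b=\abs{b}-\log r/\log\lambda$. Fix a smooth $\chi\colon\mathbb{R}\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $z\in\W$ with $K_b(z)\ge1$, define
\begin{equation*}
\Psi_b(z,s)=\gamma_b(s)+\chi\bigl(\abs{s-s_b}-2K_b(z)\bigr)\bigl(\gamma_b^\pm(s)-\gamma_b(s)\bigr),
\end{equation*}
where $\pm$ is the sign of $s-s_b$. For a function $w$, we write $\Psi_b[w]$ for the map $z\mapsto\Psi_b(z,w(z))$. Thus
\begin{equation}\label{eq:deep}
\Psi_b[w]=\gamma_b^\pm\circ w\qquad\text{where $\pm(w-s_b)\ge2K_b+1$}.
\end{equation}
Together with \eqref{eq:sync}, this lets us change the word without changing the map.

\begin{lem}\label{lem:tension}
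Let $w$ be regular on an open subset of $\W$ where $K_b\ge1$. If $\Delta w$ and $e^{-K_b}\abs{\nabla w}$ are bounded, then $v=\Psi_b[w]$ has bounded tension field and $\abs{dv}_{\overline{g},\overline{h}}$ is bounded. The bounds do not depend on $b$.
\end{lem}

\begin{proof}
The function $K_b$ has bounded gradient and Laplacian. Where $\abs{s-s_b}\ge2K_b$, the components of $\gamma_b^\pm-\gamma_b$ and their first two derivatives are $O(e^{-2K_b}\rho)$. The image of $v$ lies within $C\lambda^{\abs{b}}$ of $(\xi_b^+,0)$, and there the Christoffel symbols of $h$ and $h_b$ differ by $O(\lambda^{\abs{b}}/\rho)$. Since $\lambda^{\abs{b}}=re^{-4K_b}$, we obtain
\begin{equation*}
\abs{\tau(v)}\le C\abs{\Delta w}+Ce^{-2K_b}(1+\abs{\nabla w})^2
\end{equation*}
and
\begin{equation*}
\abs{dv}_{\overline{g},\overline{h}}=\frac{\rho\circ v}{r}\abs{dv}_{g,h}\le Ce^{-4K_b}(1+\abs{\nabla w}).\qedhere
\end{equation*}
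\end{proof}

We construct the approximate solution in stages $j=1,2,\dotsc$. Stage $j$ has parameters
\begin{equation*}
L=L_j\in\mathbb{N},\quad L>j,\qquad\delta=\delta_j=e^{-L/2k},\qquad R=R_j,
\end{equation*}
which satisfy \eqref{eq:Rdelta}. It consists of an $R$-skeleton in the generations $\ge j$, a word $b(P)$ for each piece, a regular function $w$ on $\mathcal{U}_1$, and a regular map $v\colon M\to N$. Here $\mathcal{U}_j$ denotes the union of the sets $U_P$ of stage $j$. We require the following, with a constant $C_*\ge1$ fixed at the first stage.
\begin{enumerate}
\item[(A1)] If $P\subset\mathcal{C}_a$, then $b(P)$ extends $a$, and its length is the least multiple of $L$ that is $\ge\abs{a}+L$. If $L\nmid\abs{a}$, then $P$ has one successor, with the same word. If $L\mid\abs{a}$, it has two, and the terminal of type $\pm$ leads to the one with word $b(P)\pm^L$.
\item[(A2)] $\Delta w=F+E$, where $F$ is supported within $R/8$ of $\bigcup P^\circ$, $\abs{F}\le1/\delta$, and $\abs{E}\le C_*+2\sum_{i<j}\delta_i$. On $U_P$ we have $\abs{w-s_{b(P)}}+\abs{\nabla w}\le1/\delta$.
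\item[(A3)] $v=\Psi_{b(P)}[w]$ on $U_P$. If a terminal $q$ of type $\pm$ leads to $P'$, then $\pm(w-s_{b(P')})\ge5L$ on $D_q$.
\item[(A4)] Near every point of $\mathcal{U}_1$ we have $v=\Psi_b[w]$ for a word $b$ with $K_b\ge1$ and $\abs{\nabla w}\le C_*e^{K_b}$.
\end{enumerate}
Note that $L-1\le K_{b(P)}\le2L$ on $U_P$.

\begin{lem}\label{lem:step}
Let $k$ be sufficiently large, and let $L$ be sufficiently large in terms of $k$. Then stage $j$ can be followed by a stage $j+1$ with $L_{j+1}\ge2L_j$ and $\mathcal{U}_{j+1}\subset\mathcal{U}_j$, in which $w$ and $v$ are unchanged outside $\mathcal{U}_j$. The new map satisfies $\rho\circ v\le e^{-L}r$ at some point of $\mathcal{U}_j\setminus\mathcal{U}_{j+1}$.
\end{lem}

\begin{proof}
Put $A=\delta^{-k/4}=e^{L/8}$. Let $L'$ be the largest multiple of $L$ not exceeding $A/100$, and let $R'=\delta^2$ and $\delta'=e^{-L'/2k}$. These parameters satisfy \eqref{eq:Rdelta} if $k>8d$.

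\emph{The new skeleton.}
Give the main wire $P^\pm$ the word $b(P^\pm)=b(P)\pm^i$ whose length is prescribed by (A1) with $L'$ in place of $L$.

Suppose that $P_0\subset\mathcal{C}_a$ and $L'\mid\abs{a}$. Then $b_*=b(P_0^+)$ has length $\abs{a}+L'$. Let $P_1,P_2,\dotsc$ be the pieces reached from $P_0$ through terminals of type $0$ or $+$. By (A1), the first of them with word $b_*$ is $P_I$, where $I=L'-2L+1$, and it is entered through a terminal of type $+$. We install a companion of $P_0^+,\dots,P_I^+$. We do this for every such $P_0$, and likewise with the signs exchanged. Since $I<L'$, no main wire gets two companions. The wire $P_I^-$ gets none, because it has no top leg and its generation is not divisible by $L'$. Thus the system of companions is allowed. It is empty in the generations below $L'$.

The new pieces are the main wires and the portions of the companions in the individual chambers, with two mergers. The portion over $P_0$ is joined to $P_0^+$ by a segment $\{z_0+s\ell(z_0)\mathbf{e}:0\le s\le\eta\}$ over a vertex, giving one piece with word $b_*$. The portion over $P_I$ forms one piece with $P_I^-$. The portions over $P_1,\dots,P_I$ receive the word $b_*-^{L'}$, which equals $b(P_I^-)$. The merged piece over $P_0$ has a terminal of type $+$ on the main wire and one of type $-$ on the companion. The symmetric conventions apply to companions of negative wires, and all other terminals have type $0$.

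Finally, discard the new pieces of generation $j$, and the part $\{t<R'\}$ of the top legs in generation $j+1$. By Lemma~\ref{lem:separation}, distinct pieces in a chamber are at least $c_k\delta$ apart, and so are distinct terminals. We have therefore obtained an $R'$-skeleton satisfying (A1).

\emph{Adding the potential.}
Let $V$ be given by Proposition~\ref{prop:screen} for the source $F/A$, and put $\tilde w=w+AV$. If $k$ is large in terms of $C_1$, then
\begin{equation}\label{eq:wtilde}
\abs{\Delta\tilde w-AF'-E}\le\delta,\qquad\abs{\tilde w-s_{b(P)}}+\abs{\nabla\tilde w}+\abs{AF'}\le\delta^{-k}=e^{L/2}\quad\text{on $U_P$}.
\end{equation}
Every word $b$ used below on $U_P$ extends $b(P)$ by at most $2L'$ letters, in at most two constant runs, and satisfies $K_b\le2L'$. By \eqref{eq:sync}, $\abs{s_b-s_{b(P)}}\le9L'$. Hence, by (A2) and \eqref{eq:deep},
\begin{equation}\label{eq:switch}
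\pm V\ge\tfrac12\quad\Longrightarrow\quad\pm(\tilde w-s_b)\ge5L'\ \text{ and }\ \Psi_b[\tilde w]=\gamma_b^\pm\circ\tilde w.
\end{equation}

Define $\tilde v=v$ outside $\mathcal{U}_j$ and $\tilde v=\Psi_{b(P)}[\tilde w]$ on $U_P$, with one exception: for each companion, put $\tilde v=\Psi_{b_*}[\tilde w]$ in the sleeves over $P_0,\dots,P_{I-1}$. We check that these formulae agree near all interfaces.
\begin{itemize}
\item They agree on $\mathcal{S}\setminus\mathcal{S}'$, and near the top face of the sleeve over $P_0$, by (iii), \eqref{eq:switch} and \eqref{eq:sync}.
\item Where the sleeve of a companion passes from one piece to the next, both sides use the word $b_*$. This includes the last crossing, since $b(P_I)=b_*$.
\item At any other point of a disc $D_q$ of type $0$, the two words are equal.
\item At any other point of a disc $D_q$ of type $\pm$, (iv) and (A3) give $\pm(\tilde w-s_{b(P')})\ge5L-1$. By \eqref{eq:deep} and \eqref{eq:sync}, both formulae reduce to $\gamma^\pm_{b(P)}\circ\tilde w$ nearby.
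\end{itemize}
Thus $\tilde v$ is regular. It satisfies (A4) by \eqref{eq:wtilde}, because all the words used have $K_b\ge L-1$.

The pair $(\tilde w,\tilde v)$ also satisfies (A3) for the new skeleton. Indeed, the $R'$-neighborhood of the merged piece over $P_0$ lies in the sleeve, where the word is $b_*$. Near the portions of the companion over $P_1,\dots,P_I$, and near $P_I^-$, we have $V\le-1$ by (ii). Hence $\tilde v=\gamma_{b_*}^-\circ\tilde w=\Psi_{b_*-^{L'}}[\tilde w]$ there. Near any other main wire $P^\pm$ we similarly have $\tilde v=\gamma^\pm_{b(P)}\circ\tilde w=\Psi_{b(P^\pm)}[\tilde w]$. The inequalities on the new discs follow from (ii) and \eqref{eq:switch}.

\emph{Clearing generation $j$.}
Let $P$ be an old piece of generation $j$. As $j<L$, statement (v) applies to it. Split the source $AF'$ near $P^\pm$ into at most $\delta^{-4d}$ parts, each supported in a ball $B(z,3\delta^3)$ with $z\in P^\pm$. Apply Lemma~\ref{lem:Runge} to each part, with $D=\delta^{-k}$ and the chain given by (v). Let $w'$ be the sum of $\tilde w$ and all the resulting functions.

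The sources of generation $j$ have now been moved to the balls $B(z_*,\delta^3)$, whose centers lie on the new pieces and have $t\ge R'$. The additional error is at most $\delta^{k-4d}C_1\log(1/\delta)\le\delta$. The new sources, $w'-\tilde w$ and its gradient are bounded by
\begin{equation*}
\delta^{-4d}\exp\bigl(kC^{C_1\log(1/\delta)}\log(1/\delta)\bigr)\le\exp(\delta^{-C_2}),
\end{equation*}
where $C_2$ is independent of $k$. We take $k>4C_2$. Since $L'\ge\delta^{-k/4}/200$, we get for large $L$
\begin{equation}\label{eq:gain}
\exp(\delta^{-C_2})\le e^{L'/4k}=(\delta')^{-1/2}.
\end{equation}
This and \eqref{eq:wtilde} give (A2) for the new stage.

On the union of the balls $8B_i$ used for $P^\pm$ we have $\pm V\ge1$, so $\tilde v=\Psi_{b(P^\pm)}[\tilde w]$ there. These unions are disjoint for distinct main wires. On each of them put $v'=\Psi_{b(P^\pm)}[w']$, and put $v'=\tilde v$ elsewhere. The map $v'$ is regular because $w'-\tilde w$ is supported in the balls $7B_i$. Property (A4) persists by \eqref{eq:gain}, since $K_{b(P^\pm)}\ge L'-2$ on the balls. Property (A3) persists because the balls meet the neighborhood of no new piece other than $P'^\pm$, whose word is $b(P^\pm)$, and they meet none of the new discs.

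For the last assertion, take a point of generation $j+2$, away from the faces, at distance $3\delta^2/2$ from a main wire. It lies outside $\mathcal{U}_{j+1}$, and (ii) and \eqref{eq:switch} give $\rho\circ v'\le Ce^{-5L'}r$ there.
\end{proof}

\begin{prop}\label{prop:approximate}
There is a regular map $v\colon M\to N$, equal to $u_0$ outside $\W$, that has bounded tension field and satisfies $\inf(\rho\circ v)/r=0$. It extends to a Lipschitz map $\overline{M}\to\overline{N}$ in the relative homotopy class of $u_0$.
\end{prop}

\begin{proof}
Fix $k$ as in Lemma~\ref{lem:step}. We construct the first stage for a large $L$. Start with one piece in $\mathcal{C}_+$, with word $+^{2L}$. The rule (A1) determines the words and the chambers of all its descendants. Every word consists of constant blocks of length $L$, and the chamber determines all blocks but the last. So each chamber has at most two pieces, each with at most three terminals. We realize them as disjoint polygonal trees, using finitely many configurations in the flat coordinates. This gives a $3R$-skeleton with $R$ independent of $L$, and we regard it as an $R$-skeleton.

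On its $2R$-neighborhood choose a smooth function $w$ that equals $s_{b(P')}\pm5L$ on the discs of type $\pm$, and such that $w-s_{b(P)}$ is bounded by $CL$ in $C^2$ near each $P$. By \eqref{eq:deep}, the maps $\Psi_{b(P)}[w]$ fit together. Using a cutoff, interpolate linearly in the coordinates $(y,\rho)$ between this map on $\mathcal{U}_1$ and $u_0$ outside the $2R$-neighborhood. Call the result $v$.

In the region of interpolation, both maps have $\rho$ comparable to $r$. Their components differ by $O(r)$ and have $g$-gradient and Laplacian $O(r)$; for $u_0$ we use the harmonic map equation. The constants here depend on $L$ but not on the chamber. Hence $\abs{\tau(v)}$ and $\abs{dv}_{\overline{g},\overline{h}}$ are bounded. For large $L$, the conditions \eqref{eq:Rdelta} and (A1)--(A4) hold with $F=0$ and a suitable $C_*$.

Now apply Lemma~\ref{lem:step} repeatedly. In every chamber, $w$ and $v$ eventually stop changing. The limits satisfy (A4), and $\Delta w$ is bounded by (A2). By Lemma~\ref{lem:tension}, the limit $v$ has bounded tension field and extends to a Lipschitz map. It equals $f$ on $\bdry M$ outside the Cantor set $\{x_a:\abs{a}=\infty\}$, and hence on all of $\bdry M$. The linear homotopy in the coordinates $(y,\rho)$ joins $v$ to $u_0$. Finally, the last assertion of Lemma~\ref{lem:step} gives $\inf(\rho\circ v)/r=0$.
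\end{proof}

\section{Nonuniqueness and uniqueness}\label{sec:proofs}

For homotopic maps $u$ and $v$ into $N$, let $\tilde d(u,v)$ be the distance between their corresponding lifts to the universal cover. It descends to a function on the domain. If $u$ is harmonic and $v$ is regular, the computation of Schoen and Yau~\cite{SchoenYau} gives, in the weak sense,
\begin{equation}\label{eq:SY}
\Delta\tilde d(u,v)\ge-\abs{\tau(v)}.
\end{equation}
The tension field of our approximate solution does not decay, but its support is thin.

\begin{lem}\label{lem:barrier}
There is a bounded function $\Phi\ge0$ with $\Delta\Phi\le0$ on $M$ and $\Delta\Phi\le-1$ on $\W$.
\end{lem}

\begin{proof}
Let $\vartheta=r(r^2+x_2^2+\dots+x_m^2)^{-1/2}$, which is bounded away from zero on $\W$. For the hyperbolic metric, $\log\vartheta$ has bounded gradient and Hessian, and its Laplacian is $\vartheta^2-m\le-1$. Since $g$ is close to that metric, $\Delta\vartheta^\sigma\le-\sigma\vartheta^\sigma/2$ in the chart for a small $\sigma>0$. Multiply $\vartheta^\sigma$ by a cutoff that is smooth on $\overline{M}$, supported in the chart, and equal to $1$ on $\W$. This causes an error $O(r)$ in the Laplacian.

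By the proof of \cite[Lemma 2.2]{AM}, there is a bounded positive function $\varphi$ on $M$ with $\Delta\varphi\le-cr^\alpha$ for some $\alpha\in(0,1)$. Adding a large multiple of $\varphi$ absorbs the error, and a multiple of the sum is the desired function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v$ be as in Proposition~\ref{prop:approximate}, and take a smooth map homotopic to $v$ and within distance $1$ of it. As in \cite[Section 2]{AM}, Hamilton's theorem~\cite{Hamilton} gives harmonic maps $u_s$ on the compact domains $\{r\ge s\}$ that are relatively homotopic to this smooth map. By \eqref{eq:SY}, Lemma~\ref{lem:barrier} and the maximum principle,
\begin{equation*}
\tilde d(u_s,v)\le1+\Phi\sup\abs{\tau(v)}.
\end{equation*}
By Cheng's gradient estimate~\cite{Cheng} and elliptic regularity, a subsequence converges as $s\to0$ to a harmonic map $u$ with $\tilde d(u,v)$ bounded. The geodesic homotopy between $u$ and $v$ extends continuously to $\overline{M}$ and is stationary on $\bdry M$. Thus $u$ is proper and lies in the class of $u_0$. Moreover, $\rho\circ u$ is comparable to $\rho\circ v$.

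We show that $u$ is Lipschitz. Let $p\in M$ and $\sigma=\rho(v(p))/r(p)$, which is bounded above. Since $v$ is Lipschitz, it maps the $g$-ball of radius $c\sigma$ about $p$ into an $h$-ball of bounded radius. The same then holds for $u$, and Cheng's estimate gives $\abs{du}_{g,h}(p)\le C/\sigma$. Therefore
\begin{equation*}
\abs{du}_{\overline{g},\overline{h}}(p)=\frac{\rho(u(p))}{r(p)}\abs{du}_{g,h}(p)\le C.
\end{equation*}

Since $\inf(\rho\circ u)/r=0$, the function $\tilde d(u,u_0)$ is unbounded. It is bounded near every boundary point outside the Cantor set $\{x_a:\abs{a}=\infty\}$. Translating the chambers by $se_2$, for $0\le s\le1$, gives pairwise disjoint Cantor sets, and hence pairwise distinct harmonic maps.
\end{proof}

We turn to Theorem~\ref{thm:unique}, and from now on assume only (H). We need a boundary estimate of the kind introduced by Domar~\cite{Domar}. Let $B^+_s$ be the Euclidean half-ball of radius $s$ about the origin of the upper half-space.

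\begin{lem}\label{lem:Domar}
Suppose that $r^2g$ is sufficiently $C^1$-close to the Euclidean metric on $B_2^+$. Let $\varphi\ge0$ be subharmonic, continuous on $\overline{B_2^+}$, and zero near the flat face. If $\varphi\le r^{-\gamma}$ with $\gamma>0$, then $\varphi\le Cr^{1/2}$ on $B_1^+$, where $C$ depends only on $m$ and $\gamma$.
\end{lem}

\begin{proof}
On the half-ball $B$ of radius $s$ about $(x_0,0)$, the function $(r/s)^{1/2}+c\abs{x-x_0}^2/s^2$ is superharmonic if $c$ is small. It is at least $c$ on the curved face. Hence
\begin{equation}\label{eq:boundary}
\varphi(x_0,r)\le C(r/s)^{1/2}\sup_B\varphi\qquad(r\le s).
\end{equation}
Let $z=(x_0,r)$ maximize $(2-\abs{z})^\gamma\varphi(z)$, and take $s=(2-\abs{z})/4$. Then $\sup_B\varphi\le2^\gamma\varphi(z)$, so \eqref{eq:boundary} forces $r\ge cs$ unless $\varphi=0$. The maximum is therefore at most $C$. Another application of \eqref{eq:boundary} gives the lemma.
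\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $D=\tilde d(u,u_0)$. Near a point of $\bdry N$, take coordinates in which $\overline{h}$ is Euclidean at the origin, and let $h_0$ be the corresponding hyperbolic metric. By a \emph{cap} we mean the closed $1$-neighborhood of a half-space of $h_0$. Its boundary has principal curvatures $\tanh1$ for $h_0$, so near the origin it is also strictly convex for $h$.

A closed, connected, locally convex subset of an Hadamard manifold is convex. Thus a small cap $\mathcal{B}$ about the origin lifts to a convex subset of the universal cover, and so does its intersection with any other cap. On $\mathcal{B}$, the distances defined by $h$ and $h_0$ have ratio close to one. Near a point of $\bdry M$ that is mapped to the origin, $u$ and $u_0$ take values in $\mathcal{B}$, and $D$ is their distance in $\mathcal{B}$. In particular $D=O(r^{-\beta})$, where we may assume that $\beta>0$.

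We first show that $D$ is bounded. Fix $\beta<\gamma<\gamma'<\gamma''<\kappa$. For each $p_0\in M$ we have $\dist(\cdot,p_0)\ge\log(1/r)-O(1)$, so $De^{-\gamma\dist(\cdot,p_0)}$ attains its maximum. If $D$ is unbounded, these maximum points give a sequence $p_i$ with
\begin{equation}\label{eq:doubling}
A_i=D(p_i)\to\infty,\qquad D\le A_ie^{\gamma\dist(\cdot,p_i)}\quad\text{on $M$}.
\end{equation}
We may assume that $p_i\to p\in\bdry M$. Take coordinates at $p$ and $f(p)$ in which $\overline{g}$ and $\overline{h}$ are Euclidean at the origin, and a cap $\mathcal{B}$ as above. Let $\mathcal{B}_i$ be the cap around the half-space of points that are $h_0$-closer to $u_0(p_i)$ than to $u(p_i)$. Near $p$, the function
\begin{equation*}
\varphi_i=A_i^{-1}\dist(u,\mathcal{B}\cap\mathcal{B}_i)
\end{equation*}
is subharmonic, and $\varphi_i(p_i)\ge1/4$ for large $i$.

Write $p_i=(x_i,r_i)$. Move the origins to $(x_i,0)$ and $(f(x_i),0)$, and dilate both coordinate systems by $1/r_i$. Then $p_i$ becomes $o=(0,1)$, the metric $g$ converges to the hyperbolic metric, and $f$ converges locally uniformly to the linear map $df_p$. After passing to a subsequence, $u(p_i)$ tends to a point $\xi\in\mathbb{R}^n\cup\{\infty\}$, and the complement of $\mathcal{B}_i$ shrinks to $\xi$. Let
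\begin{equation*}
S=df_p^{-1}(\xi)\cup\{\infty\},
\end{equation*}
which is a point or a round sphere of codimension at least $\kappa$ in $S^m$. Since $u$ is continuous up to the boundary, $\varphi_i$ vanishes near any given compact subset of $\mathbb{R}^m\setminus S$ for large $i$.

Let $d_0$ be the hyperbolic distance. Since $u_0$ has bounded energy density, \eqref{eq:doubling} shows that $\varphi_i\le Ce^{\gamma'd_0(\cdot,o)}$ on any given half-ball for large $i$. By Cheng's estimate the $\varphi_i$ are locally uniformly Lipschitz. A subsequence therefore converges to a subharmonic function $\varphi$ on hyperbolic space with $\varphi(o)\ge1/4$.

Let $\varrho$ be the Euclidean distance to $S$ in the ball model. We claim that
\begin{equation}\label{eq:limit}
\varphi\le C\varrho^{-\gamma'},\qquad\varphi\to0\ \text{ at every point of $S^m\setminus S$}.
\end{equation}
For $z=(x,r)$, put $s=\frac14\min(\dist(x,df_p^{-1}(\xi)),1+\abs{x})$. If $r\ge s$, then $e^{d_0(z,o)}\le C/\varrho(z)$ and there is nothing to prove. If $r<s$, then $e^{d_0((x,s),o)}\le C/\varrho(z)$. In this case apply Lemma~\ref{lem:Domar} to $\varphi_i$ on the half-ball of radius $2s$ about $(x,0)$. In the limit we get $\varphi(z)\le C\varrho(z)^{-\gamma'}(r/s)^{1/2}$, which proves \eqref{eq:limit}.

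As $\gamma''<\kappa$, the function $\varrho^{-\gamma''}$ is integrable on $S^m$. Its Poisson integral $H$ satisfies $H\ge c\varrho^{-\gamma''}$, because the boundary ball of radius $1-\abs{z}$ nearest to $z$ has harmonic measure at least $c$. By \eqref{eq:limit} and the maximum principle, $\varphi\le\sigma H$ for every $\sigma>0$. This contradicts $\varphi(o)\ge1/4$, so $D$ is bounded.

The rest of the argument is as in~\cite{LiTam3,LiWang}. By (H), the second largest singular value of $du_0$ is bounded away from zero near $\bdry M$. The geodesics from $u_0$ to $u$ there lie in a region of curvature at most $-1/4$. The second variation formula (see~\cite{JagerKaul}) then gives
\begin{equation}\label{eq:strict}
\Delta D\ge c\tanh(D/4)\qquad\text{near $\bdry M$, where $D>0$}.
\end{equation}
Suppose that $\sup D>0$. The Omori--Yau principle gives a maximizing sequence along which $\limsup\Delta D\le0$. By \eqref{eq:strict}, this sequence stays in a compact set. The subharmonic function $D$ then attains its maximum and is constant, which contradicts \eqref{eq:strict}. Hence $u=u_0$.

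Finally, if $u$ has bounded energy density, then $\log(1/\rho\circ u)=O(\log(1/r))$, so \eqref{eq:growth} holds.
\end{proof}

\end{document}
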